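# On the Pohlmeyer limit of deformed $AdS_n\times S^n$ supercosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\eta$-deformed $AdS_n\times S^n$ supercoset has a pp-wave limit at the imaginary value $\varkappa=i$ of its deformation parameter. For $n=5$ the resulting light-cone theory has an imaginary $B$-field, and its exact relation to the Pohlmeyer reduced (PR) superstring was left open in arXiv:1403.5517. We compute the limit of the action to all orders in bosons and fermions. It is the PR action with the gauge group $H$ replaced by its Poisson-Lie dual $H^*$. With the $B$-field kept, the two theories are locally classically equivalent, through an explicit map built from Wilson lines. The derivation also covers $n=2,3$ and every symmetric space. For the $AdS_5\times S^5$ deformation based on the fermionic Dynkin diagram, which solves type IIB supergravity, we find the same action coupled to auxiliary fermionic gauge fields.

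## 1 Introduction

The integrable deformation of the $AdS_5\times S^5$ superstring found by Delduc, Magro and Vicedo [1], with metric and $B$-field computed in [2], depends on one parameter. We shall write it in three ways,

$$
\varkappa=\frac{2\eta}{1-\eta^2},\qquad \eta=i\,\frac{1-\lambda}{1+\lambda},\qquad 1+\varkappa^2=\frac{4\lambda^2}{(1+\lambda^2)^2}. \tag{1.1}
$$

Hoare, Roiban and Tseytlin [3] observed that the background becomes a pp-wave if, at fixed effective tension, the $AdS$ time and an angle of the sphere are scaled as

$$
t=\frac{x^+}{2\lambda}-2\lambda x^-,\qquad \varphi=\frac{x^+}{2\lambda}+2\lambda x^-,\qquad \lambda\to0 . \tag{1.2}
$$

They compared its light-cone theory with the Pohlmeyer reduced (PR) model of the undeformed string [4,5], which is a $G/H$ gauged WZW model with a potential and fermions. For $n=2,3$ they found agreement to quadratic order in fermions. For $n=5$ they matched only the bosonic terms up to quartic order, after deleting an imaginary $B$-field. They asked whether the vertex-to-IRF transformation of the $q$-deformed S-matrix [6] lifts to an exact relation between the two models.

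The closest later result for $n=5$ is due to Hoare and Tseytlin [7,8]. They showed that a T-dual of the pp-wave arises from the PR model in a singular limit, in which some coordinates are shifted to infinity. The pp-wave fluxes for $n=2,3$ were obtained for further R-matrices in [9,10]. The PR model also appears in a limit of the $\lambda$-model [11], which is related to the $\eta$-model by Poisson-Lie duality and analytic continuation [7,12]. Most recently, the bosonic $\varkappa=i$ model without the scaling (1.2) was identified with a WZW model times free bosons for symmetric spaces of maximal rank [13], where $H$ is finite.

Here we shall take the limit (1.2) in the full supercoset action. The results are as follows.

(i) To all orders in all fields, the light-cone action is the PR action with the diagonal gauge group $H\subset H\times H$ replaced by the dual group $H^*\subset H\times H$. This holds for the model of [1,2], for $n=2,3$, and for every symmetric space.

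(ii) The limit theory and the PR model are quotients of one space of classical solutions by two finite-dimensional groups. No term is deleted, and no limit of the PR model is taken.

(iii) For the R-matrix of [9], which gives a type IIB solution, the limit also exists. It contains additional auxiliary fermionic gauge fields.

The idea of exchanging one Lagrangian subalgebra of a double for another comes from Poisson-Lie duality [14,12], and pairs of group-valued fields are used in a similar way in [15]. Anomaly-free gaugings of WZW models are standard [16], and the on-shell $H\times H$ symmetry of the PR equations is discussed in [4,17]. The new step is the exact evaluation of the limit, which determines the gauging that the deformed string selects.

In section 2 we derive the limiting action, and in section 3 we relate it to the PR model. Section 4 treats the fermionic Dynkin diagram. Appendix A recovers the background of [3] as an independent check. Appendices B and C contain the derivations for section 4.

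## 2 Deformed supercoset model and its $\varkappa=i$ limit

### 2.1 Deformed supercoset Lagrangian

Let $\mathfrak f=\bigoplus_{k=0}^3\mathfrak f_k$ be the complexified superalgebra of a $Z_4$ coset $F/G$, with automorphism $\omega$, projectors $P_k$ and invariant form $\langle\,,\rangle={\rm STr}$. Symmetric spaces are the case $\mathfrak f_1=\mathfrak f_3=0$. All fields are complex. Odd generators always carry anticommuting coefficients, so that $\langle\,,\rangle$ is symmetric.

We use local conformal coordinates of an arbitrary world-sheet metric, with $\partial_\pm=\partial_0\pm\partial_1$. The sign $\simeq$ denotes equality up to total derivatives, and for one-forms $u\wedge v\equiv\langle u_+,v_-\rangle-\langle u_-,v_+\rangle$.

Let $R$ be the Drinfeld-Jimbo R-matrix of a triangular decomposition $\mathfrak f=\mathfrak n_+\oplus\mathfrak t\oplus\mathfrak n_-$. The skew operator $\mathcal R=iR$ equals $1,0,-1$ on the three summands. The Lagrangian of [1] is

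$$
L=\big\langle J_+,\,D(1-\mathcal R_gD)^{-1}J_-\big\rangle,\qquad J=g^{-1}dg,\qquad \mathcal R_g={\rm Ad}_g^{-1}\,\mathcal R\,{\rm Ad}_g, \tag{2.1}
$$

$$
D=\frac{1-\lambda}{1+\lambda}(P_1-P_3)+\frac{1-\lambda^2}{1+\lambda^2}P_2 .
$$

We have omitted the effective tension and a constant factor $1+O(\lambda^2)$. The transpose $D^T$ is obtained by $P_1\leftrightarrow P_3$.

Let $\mathfrak a\subset\mathfrak f_2$ be a Cartan subspace and $\mathfrak h$ its centralizer in $\mathfrak f_0$. Let $\mathfrak m$ be the orthogonal complement of $\mathfrak h$ in $\mathfrak f_0$, and $\mathfrak f'$ that of $\mathfrak h\oplus\mathfrak a$ in $\mathfrak f$. We call $R$ *adapted* if

$$
\mathfrak a\subset\mathfrak t,\qquad \mathcal R\,\omega=-\omega\,\mathcal R\quad\text{on }\mathfrak f' . \tag{2.2}
$$

Then $\mathcal R$ preserves $\mathfrak h$. It exchanges $\mathfrak m$ with $\mathfrak f_2\cap\mathfrak f'$, and $\mathfrak f_1$ with $\mathfrak f_3$. The following R-matrices are adapted.

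- For $AdS_5\times S^5$, $\omega$ acts on matrix units by $E_{ij}\to\pm E_{j'i'}$, where the prime exchanges the indices within the pairs $(12),(34),(56),(78)$ [18]. For indices in different pairs, $i<j$ is equivalent to $i'<j'$. Hence the upper-triangular choice of $\mathfrak n_+$ used in [2,3] is adapted.
- For $AdS_2\times S^2$ one has $E_{ij}\to\pm E_{ji}$, so every Dynkin diagram is adapted.
- For $AdS_3\times S^3$, $\omega$ exchanges two copies of $\mathfrak{psl}(2|2)$, and $R_0\oplus(-R_0)$ is adapted for any Drinfeld-Jimbo $R_0$.
- For any symmetric space, order the roots lexicographically, starting with their restrictions to $\mathfrak a$.

The dual algebras are

$$
\mathfrak f^*=\{((\mathcal R+1)v,(\mathcal R-1)v):v\in\mathfrak f\},\qquad \mathfrak h^*=\mathfrak f^*\cap(\mathfrak h\oplus\mathfrak h). \tag{2.3}
$$

They consist of pairs from opposite Borel subalgebras with opposite Cartan parts. They are isotropic, meaning that $\langle u,v\rangle=\langle\tilde u,\tilde v\rangle$ for any two elements $(u,\tilde u)$, $(v,\tilde v)$. We denote their groups by $F^*$ and $H^*$.

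To parametrize the supercoset, take $a\in\mathfrak a$, $\gamma\in G$, $\chi\in\mathfrak f_3$, $\tilde\chi\in\mathfrak f_1$, and set

$$
\varepsilon=\lambda^{1/2},\qquad Y=e^{\varepsilon\chi},\qquad \tilde Y=e^{\varepsilon\tilde\chi},
$$

$$
g=e^ag_0,\qquad (Y\gamma,\tilde Y)=(b\,g_0,\tilde b\,g_0),\qquad (b,\tilde b)\in F^* . \tag{2.4}
$$

We keep $\gamma$ in a neighbourhood of the identity, where the Gauss decomposition $Y\gamma\tilde Y^{-1}=b\tilde b^{-1}$ determines $g_0$. For $(h,\tilde h)\in H^*$ the transformation

$$
\gamma\to h\gamma\tilde h^{-1},\qquad \chi\to h\chi h^{-1},\qquad \tilde\chi\to\tilde h\tilde\chi\tilde h^{-1} \tag{2.5}
$$

sends $g$ to $g\tilde h^{-1}$ and is therefore a redundancy. It can be fixed by $\gamma=e^\xi$ with $\xi\in\mathfrak m$. Then

$$
g_0=1+\tfrac12(1-\mathcal R)(\xi+\varepsilon\chi)+\tfrac12(1+\mathcal R)\,\varepsilon\tilde\chi+\dots \tag{2.6}
$$

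For adapted $R$ this shows that $(a,\xi,\chi,\tilde\chi)$ are local coordinates on the whole supercoset. In particular, kappa-symmetry has not been fixed.

### 2.2 Doubled form of the action

We first rewrite (2.1) so that the operator in it never has to be inverted. Normalize the WZ Lagrangian by $\Gamma(1)=0$ and

$$
\delta\Gamma(u)\simeq-\langle u^{-1}\delta u,[u^{-1}\partial_+u,u^{-1}\partial_-u]\rangle .
$$

For a connection $C$ put $C^u=u^{-1}(d+C)u$ and $W(u,C)=\Gamma(u)+C\wedge du\,u^{-1}$. The Polyakov-Wiegmann identity $\Gamma(uv)\simeq\Gamma(u)+\Gamma(v)+u^{-1}du\wedge dv\,v^{-1}$ gives

$$
W(uv,C)\simeq W(u,C)+W(v,C^u). \tag{2.7}
$$

Let $(\hat g,\tilde g)\in F^*\cdot(g,g)$, and let $(C,\tilde C)$ be **any** $\mathfrak f^*$-valued connection. Define $K=C^{\hat g}$, $\tilde K=\tilde C^{\tilde g}$ and

$$
E_-=(1-D)K_--(1+D)\tilde K_-,\qquad E_+=(1+D^T)K_+-(1-D^T)\tilde K_+ . \tag{2.8}
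$$

We claim the exact identity

$$
4L\simeq I+\big\langle E_+,\big[P_0-\mathcal R_g(1-D\mathcal R_g)^{-1}\big]E_-\big\rangle, \tag{2.9}
$$

where

$$
\begin{aligned}
I={}&W(\tilde g,\tilde C)-W(\hat g,C)+\langle K_+,(D-P_0)K_-\rangle+\langle\tilde K_+,(D-P_0)\tilde K_-\rangle\\
&+\langle K_+,(1+D+P_0)\tilde K_-\rangle-\langle\tilde K_+,(1-D-P_0)K_-\rangle .
\end{aligned} \tag{2.10}
$$

To prove it, note that isotropy gives $W(b,C)\simeq W(\tilde b,\tilde C)$ for $(b,\tilde b)\in F^*$. By (2.7), both sides of (2.9) are then invariant under local $F^*$ transformations, and we may set $\hat g=\tilde g=g$. In this gauge there is an $\mathfrak f$-valued one-form $X$ such that

$$
K=V+X,\qquad \tilde K=V-X,\qquad V=J+\mathcal R_gX .
$$

The $W$ terms equal $-2X\wedge J$, and $K\wedge\tilde K=2X\wedge V$. Therefore

$$
\tfrac14\big(I+\langle E_+,P_0E_-\rangle\big)=\langle X_+,\mathcal R_gX_-\rangle+\langle V_+,DV_-\rangle, \tag{2.11}
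$$

while $E_-=2(X_--DV_-)$ and $E_+=2(X_++D^TV_+)$.

The right-hand side of (2.11) is stationary in $X$ where $E_\pm=0$, and its value there is $\langle J_+,X_-\rangle=L$. A displacement $\delta X$ from this point adds $\langle\delta X_+,\mathcal R_g(1-D\mathcal R_g)\delta X_-\rangle$. It also gives

$$
E_-=2(1-D\mathcal R_g)\delta X_-,\qquad E_+=2(1-\mathcal R_gD)^T\delta X_+ .
$$

Eliminating $\delta X$ yields (2.9).

### 2.3 $\varkappa=i$ limit

Let $R$ be adapted and fix $\Lambda\in\mathfrak a$. We send $\lambda\to0$ at fixed $\gamma,\chi,\tilde\chi$, with

$$
2\lambda a=x^+\Lambda+O(\lambda). \tag{2.12}
$$

We shall use the abbreviations

$$
m_\pm=\partial_\pm x^+,\qquad j=\gamma^{-1}d\gamma,\qquad \psi=[\Lambda,\chi],\qquad\tilde\psi=[\Lambda,\tilde\chi].
$$

The last term in (2.9) is quadratic in $E$, so an approximate solution of $E_\pm=0$ will be enough.

Take $(\hat g,\tilde g)=(e^aY\gamma,e^a\tilde Y)$, which is allowed because $e^a$ normalizes $F^*$. We specify the connection through $U=C^{e^a}$ and $\tilde U=\tilde C^{e^a}$:

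$$
\begin{aligned}
U_+&=A_+,& U_-&=2\partial_-a+A_-+(1+\mathcal R)n,\\
\tilde U_-&=\tilde A_-,& \tilde U_+&=2\partial_+a+\tilde A_++(1-\mathcal R)\tilde n .
\end{aligned} \tag{2.13}
$$

Here $(A,\tilde A)\in\mathfrak h^*$ and $n,\tilde n\in\mathfrak m$ are arbitrary for now. The pair $(U-da,\tilde U-da)$ lies in $\mathfrak f^*$, as required.

With $M=U^Y$ we have $K=M^\gamma$ and $\tilde K=\tilde U^{\tilde Y}$. Using (2.7) and $(\tilde U-U)\wedge da=4\langle\partial_+a,\partial_-a\rangle$, we obtain

$$
\begin{aligned}
I\simeq{}&4\langle\partial_+a,\partial_-a\rangle-\langle j_+,j_-\rangle-\Gamma(\gamma)-2\langle M_+,\partial_-\gamma\gamma^{-1}\rangle+\ell+\tilde\ell\\
&+\langle K_+,(1+D+P_0)\tilde K_-\rangle-\langle\tilde K_+,(1-D-P_0)K_-\rangle,
\end{aligned} \tag{2.14}
$$

$$
\ell=\langle M_+,(D-P_0)M_-\rangle-W(Y,U),\qquad \tilde\ell=\langle\tilde K_+,(D-P_0)\tilde K_-\rangle+W(\tilde Y,\tilde U).
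$$

So far nothing has been expanded.

Write $\nabla=d+{\rm ad}_A$ and $\tilde\nabla=d+{\rm ad}_{\tilde A}$. Then

$$
\begin{aligned}
M_+&=A_++\varepsilon\nabla_+\chi+\tfrac12\lambda[\nabla_+\chi,\chi]+O(\varepsilon^3),\\
M_-&=\lambda^{-1}m_-\Lambda+\varepsilon^{-1}m_-\psi+\big(A_-+n+\tfrac12m_-[\psi,\chi]+\text{terms in }\mathfrak f_2\big)+O(\varepsilon).
\end{aligned} \tag{2.15}
$$

Bosonic components carry even powers of $\varepsilon$, and fermionic components carry odd powers. The expansion of $\tilde K$ follows by exchanging $+\leftrightarrow-$ and tilded with untilded fields.

Up to $O(\lambda)$, the components of $M_-$ of grades 2, 1 and 0 contribute to $\ell$ the terms

$$
-\tfrac12m_-\langle\psi,\nabla_+\chi\rangle,\qquad m_-\langle\psi,\nabla_+\chi\rangle,\qquad -\langle A_+,A_-\rangle+\tfrac12m_-\langle\psi,[A_+,\chi]\rangle .
$$

Grade 3 does not contribute, and $-W(Y,U)=\frac12m_-\langle\psi,\partial_+\chi\rangle+O(\lambda)$. To the same accuracy, therefore,

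$$
\ell=m_-\langle\psi,\nabla_+\chi\rangle-\langle A_+,A_-\rangle,\qquad
\tilde\ell=m_+\langle\tilde\psi,\tilde\nabla_-\tilde\chi\rangle-\langle\tilde A_+,\tilde A_-\rangle . \tag{2.16}
$$

On $\mathfrak f_0,\dots,\mathfrak f_3$ the operator $1-D-P_0$ has the leading eigenvalues $0,2\lambda,2\lambda^2,2$. The second line of (2.14) is thus

$$
2\langle j_++\gamma^{-1}A_+\gamma,\tilde A_-\rangle-2m_+m_-\big(\langle\gamma^{-1}\Lambda\gamma,\Lambda\rangle+\langle\gamma^{-1}\psi\gamma,\tilde\psi\rangle\big)+O(\lambda).
$$

Since $\langle\tilde A_+,\tilde A_-\rangle=\langle A_+,A_-\rangle$, we get $I\simeq4\langle\partial_+a,\partial_-a\rangle-2\mathcal L_{\mathfrak h^*}+O(\lambda)$. Here, for $(A,\tilde A)$ in an isotropic subalgebra $\mathfrak k\subset\mathfrak h\oplus\mathfrak h$, we define

$$
\begin{aligned}
\mathcal L_{\mathfrak k}={}&\tfrac12\langle j_+,j_-\rangle+\tfrac12\Gamma(\gamma)+\langle A_+,\partial_-\gamma\gamma^{-1}\rangle-\langle\tilde A_-,j_++\gamma^{-1}A_+\gamma\rangle+\langle A_+,A_-\rangle\\
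&-\tfrac12m_-\langle\psi,\nabla_+\chi\rangle-\tfrac12m_+\langle\tilde\psi,\tilde\nabla_-\tilde\chi\rangle
+m_+m_-\big(\langle\gamma^{-1}\Lambda\gamma,\Lambda\rangle+\langle\gamma^{-1}\psi\gamma,\tilde\psi\rangle\big).
\end{aligned} \tag{2.17}
$$

It remains to control the last term of (2.9). By (2.8) and (2.15), the fermionic parts of $E_\pm$ are $O(\varepsilon)$, and $P_2E_\pm=O(\lambda)$. We arrange $P_0E_\pm=O(\lambda)$ by imposing

$$
\begin{aligned}
\partial_-\gamma\gamma^{-1}-\gamma\tilde A_-\gamma^{-1}+A_-+\tfrac12m_-[\psi,\chi]+n&=0,\\
j_++\gamma^{-1}A_+\gamma-\tilde A_+-\tfrac12m_+[\tilde\psi,\tilde\chi]-\tilde n&=0 .
\end{aligned} \tag{2.18}
$$

The $\mathfrak m$ components of these equations fix $n$ and $\tilde n$. Call the $\mathfrak h$ components of the left-hand sides $c_-$ and $c_+$. The equations $c_\pm=0$ have a unique solution near $\gamma=1$, because $(A,\tilde A)\mapsto A-\tilde A$ maps $\mathfrak h^*$ bijectively onto $\mathfrak h$. This solution is a stationary point of (2.17), since varying the gauge fields gives

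$$
\delta\mathcal L_{\mathfrak k}=\langle\delta A_+,c_-\rangle-\langle\delta\tilde A_-,c_+\rangle . \tag{2.19}
$$

Finally, $\mathcal R_g=\mathcal R_{g_0}$ does not depend on $a$. At $g_0=1$ and $\lambda=0$, the operator $\mathcal RD$ vanishes on $\mathfrak h\oplus\mathfrak a$. By (2.2) it squares to $0$ on the bosonic part of $\mathfrak f'$ and to $-1$ on the fermionic part. Hence $(1-D\mathcal R_g)^{-1}$ stays bounded as $\lambda\to0$ for $\gamma$ near 1, and the last term of (2.9) is $O(\lambda)$.

We conclude that, for every adapted R-matrix and to all orders in fermions,

$$
\boxed{\,L\simeq\langle\partial_+a,\partial_-a\rangle-\tfrac12\,\mathcal L_{\mathfrak h^*}+O(\lambda)\,} \tag{2.20}
$$

with the gauge fields eliminated by their algebraic equations.

Setting $x^+=0$ shows that the $\varkappa=i$ model of any symmetric space is locally the product of $\dim\mathfrak a$ free bosons and the $G/H^*$ gauged WZW model. For $\mathfrak h=0$ this is the complexified form of the fixed point found in [13].

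## 3 Equivalence to the PR model

### 3.1 Light-cone gauge action

For $AdS_n\times S^n$ write $a=t\Lambda_A+\varphi\Lambda_S$ and $\Lambda=\Lambda_A+\Lambda_S$, with $\langle\Lambda_S,\Lambda_S\rangle=-\langle\Lambda_A,\Lambda_A\rangle=1$. The coordinates $t,\varphi$ are shifted by the isometries generated by $\mathfrak a$, and by (2.20) they decouple at $\varkappa=i$. These two properties determine them up to constants, so they are the coordinates used in [3]. The scaling (1.2) satisfies (2.12) and gives $\langle da,da\rangle=4dx^+dx^-$.

Split $\mathfrak f$ into $\mathfrak f^\perp=\ker{\rm ad}_\Lambda$ and $\mathfrak f^\parallel={\rm im}\,{\rm ad}_\Lambda$. The $\mathfrak f^\perp$ components of $\chi,\tilde\chi$, which are half of the fermions, drop out of (2.17). This is how kappa-symmetry appears in the limit.

The field $x^-$ occurs only in the first term of (2.20). Thus $\partial_+\partial_-x^+=0$, and we may fix $x^+=\mu\tau$, so that $m_\pm=\mu$. Put $\Psi=\sqrt\mu\,\psi$ and $\tilde\Psi=\sqrt\mu\,\tilde\psi$. As ${\rm ad}_\Lambda^2=-1$ on $\mathfrak f^\parallel$, the second line of (2.17) becomes

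$$
\tfrac12\langle\Psi,[\Lambda,\nabla_+\Psi]\rangle+\tfrac12\langle\tilde\Psi,[\Lambda,\tilde\nabla_-\tilde\Psi]\rangle+\mu^2\langle\gamma^{-1}\Lambda\gamma,\Lambda\rangle+\mu\langle\gamma^{-1}\Psi\gamma,\tilde\Psi\rangle . \tag{3.1}
$$

For the diagonal subalgebra, $A=\tilde A$, (2.17) is therefore exactly the PR Lagrangian of [4], or of [19] in the bosonic case. Apart from the overall factor, the light-cone theory differs from it only in the choice $\mathfrak k=\mathfrak h^*$.

For $n=2$ there are no gauge fields. For $n=3$, $\mathfrak h$ is abelian and $\mathfrak h^*=\{(v,-v)\}$ is the axial gauging of [5]. In both cases the limit is the complete PR action, including the quartic fermion terms for $n=3$, as was expected in [3]. For $n=5$ we have $\mathfrak h=\mathfrak{sl}(2)^{\oplus4}$, and $H^*$ is a non-abelian solvable group of dimension 12.

### 3.2 Map between classical solutions

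Let $\mathfrak k$ be either the diagonal or $\mathfrak h^*$. By isotropy, the action (2.17) is invariant under local transformations (2.5) generated by $\mathfrak k$, with $A,\tilde A$ transforming as connections. With $\mathcal J_+=j_++\gamma^{-1}A_+\gamma$, its equations for $\gamma$, $\chi$ and $\tilde\chi$ are

$$
\partial_+\tilde A_--\tilde\nabla_-\mathcal J_++\mu^2[\Lambda,\gamma^{-1}\Lambda\gamma]+\mu^2[\tilde\psi,\gamma^{-1}\psi\gamma]=0, \tag{3.2}
$$

$$
\nabla_+\psi=\mu[\Lambda,\gamma\tilde\psi\gamma^{-1}],\qquad \tilde\nabla_-\tilde\psi=\mu[\Lambda,\gamma^{-1}\psi\gamma]. \tag{3.3}
$$

For the diagonal, (2.19) gives $c_\pm=0$. For $\mathfrak h^*$ it gives only $c_-\in\mathfrak n_+$ and $c_+\in\mathfrak n_-$. However, the $\mathfrak n_+$ part of $A_-$ and the $\mathfrak n_-$ part of $\tilde A_+$ do not occur in the action. There is a unique choice of them for which $c_\pm=0$, and we make that choice.

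We now show that $(A,\tilde A)$ is flat. For $x\in\mathfrak h$ the operator ${\rm ad}_x{\rm ad}_\Lambda$ is symmetric, so $[[\Lambda,u],v]_{\mathfrak h}$ is symmetric in $u,v$. Then (3.3) implies

$$
\tilde\nabla_-[\tilde\psi,\tilde\chi]_{\mathfrak h}=2[\tilde\nabla_-\tilde\psi,\tilde\chi]_{\mathfrak h}=2\mu[\tilde\psi,\gamma^{-1}\psi\gamma]_{\mathfrak h}.
$$

Project (3.2) onto $\mathfrak h$ and substitute $(\mathcal J_+)_{\mathfrak h}=\tilde A_++\frac\mu2[\tilde\psi,\tilde\chi]_{\mathfrak h}$. The potential term drops out and the fermion terms cancel, leaving the flatness of $\tilde A$. The form of (2.17) is preserved when we exchange $+\leftrightarrow-$, $\gamma\leftrightarrow\gamma^{-1}$ and tilded with untilded fields. Hence $A$ is flat as well.

On a simply connected world sheet we can thus write $A=w^{-1}dw$ and $\tilde A=\tilde w^{-1}d\tilde w$, with Wilson lines $(w,\tilde w)$ in the gauge group. The dressed fields

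$$
w\gamma\tilde w^{-1},\qquad w\psi w^{-1},\qquad \tilde w\tilde\psi\tilde w^{-1} \tag{3.4}
$$

solve (3.2), (3.3) and $c_\pm=0$ with $A=\tilde A=0$. These equations do not depend on $\mathfrak k$, and constant $H\times H$ transformations act on their solution space $\mathcal S$. Conversely, every element of $\mathcal S$ solves both theories, and only constant gauge transformations preserve $A=\tilde A=0$. We conclude that, modulo gauge transformations,

$$
\{\text{solutions of }\mathcal L_{\mathfrak h^*}\}=\mathcal S/H^*,\qquad \{\text{solutions of the PR model}\}=\mathcal S/H_{\rm diag}. \tag{3.5}
$$

Formula (3.4) maps pp-wave solutions to PR solutions. The map from $\mathcal S$ to the pp-wave fields is algebraic. Write $\gamma=e^\xi k$ with $\xi\in\mathfrak m$ and $k\in H$, and factorize $k=h^{-1}\tilde h$ with $(h,\tilde h)\in H^*$. The transverse fields are then $h\xi h^{-1}$, $h\psi h^{-1}$ and $\tilde h\tilde\psi\tilde h^{-1}$.

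On $\mathcal S$ the two Lagrangians (2.17) have the same stress tensor. Real PR solutions therefore give solutions of the complex light-cone theory with real energy and momentum.

The vacua $\gamma={\rm const}\in H$ illustrate the difference between the two quotients. In the PR model they are labelled by conjugacy classes, like the heights of an IRF model. Under $H^*$ a dense open set of them forms a single orbit, like the vacuum of a vertex model. We accordingly interpret (3.4) as the classical vertex-to-IRF map asked for in [3].

### 3.3 Origin of the imaginary $B$-field

Four features of the $n=5$ pp-wave were listed in [3] as obstacles to identifying it with the PR model. It has a regular vacuum, four transverse isometries and a $B$-field, and its action is not real. All four follow from the choice of gauge group. The group $H^*$ acts locally freely at $\gamma=1$, and it is normalized by the maximal torus of $H$. The $B$-field is produced by $\mathcal R=iR$, as Appendix A shows explicitly.

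No real gauging of the $AdS_5$ or the $S^5$ factor acts locally freely at $\gamma=1$. To see this, let $\mathfrak h$ be compact with a definite form. Let $\mathfrak k$ be a real isotropic subalgebra of dimension $\dim\mathfrak h$. Definiteness makes $\mathfrak k$ the graph of an orthogonal automorphism, and the stabilizer of $\gamma=1$ is the fixed subalgebra of that automorphism. A semisimple automorphism of a non-zero semisimple Lie algebra always has a non-zero fixed vector [20]. A trivial stabilizer therefore requires $\mathfrak h$ to be abelian.

## 4 Deformed $AdS_5\times S^5$ model with the fermionic Dynkin diagram

The R-matrix of [2] does not lead to a type IIB solution, whereas the one with all simple roots fermionic does [9]. The latter corresponds to an alternating order of indices such as $15263748$, and it is not adapted.

We therefore require (2.2) only on $\mathfrak f^\parallel$, where

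$$
\Lambda=\tfrac i2\,{\rm diag}(1,1,-1,-1\,|\,1,1,-1,-1).
$$

This means that neither of the pairs $(12),(56)$ is interleaved with either of $(34),(78)$. There are 70 orderings with the bosonic R-matrix of [2], and 38 of them have this property. They are $12345678$, $56781234$, and the 36 orderings in which $1,2,5,6$ come first. Both alternating orderings are included.

The fermionic generators split into $\omega$-invariant planes spanned by $E_{ij}$ and $E_{j'i'}$. On each plane $\mathcal R$ either anticommutes with $\omega$ or equals $\pm1$. The planes of the second kind lie in $\mathfrak f^\perp$ and give rise to the spaces

$$
\mathfrak s=\mathfrak f_1\cap\mathfrak n_+,\qquad \tilde{\mathfrak s}=\mathfrak f_3\cap\mathfrak n_- . \tag{4.1}
$$

These spaces are dual to each other and commute with $\Lambda$. Each is abelian, because $\mathfrak f_2\cap\mathfrak n_\pm=0$. For the fermionic diagram each has dimension two.

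We again use (2.4) and (1.2), now with $\chi,\tilde\chi\in\mathfrak f^\parallel$. By (2.6) this is a light-cone kappa-symmetry gauge, equal to the usual one at linear order. As we show in Appendix B, (2.20) then holds with $\mathcal L_{\mathfrak h^*}$ replaced by

$$
\begin{aligned}
\mathcal L'={}&\mathcal L_{\mathfrak h^*}+\langle[\zeta_+,\chi],\partial_-\gamma\gamma^{-1}-\gamma\tilde A_-\gamma^{-1}\rangle+m_+\langle\gamma^{-1}\zeta_-\gamma,\tilde\psi\rangle\\
&-\langle[\tilde\zeta_-,\tilde\chi],j_++\gamma^{-1}A_+\gamma\rangle+m_-\langle\gamma^{-1}\psi\gamma,\tilde\zeta_+\rangle-\gamma^{-1}\zeta\gamma\wedge\tilde\zeta\\
&-\langle\gamma^{-1}[\zeta_+,\chi]\gamma,[\tilde\zeta_-,\tilde\chi]\rangle+\tfrac12\langle[\zeta_+,\chi],[\zeta_-,\chi]\rangle+\tfrac12\langle[\tilde\zeta_+,\tilde\chi],[\tilde\zeta_-,\tilde\chi]\rangle .
\end{aligned} \tag{4.2}
$$

The one-forms $\zeta\in\mathfrak s$ and $\tilde\zeta\in\tilde{\mathfrak s}$ are auxiliary and are eliminated together with $A,\tilde A$. They couple like gravitini to fermionic currents of the kind that generate the hidden supersymmetry of the PR model [21]. Eliminating them adds a current-current interaction that starts at quartic order.

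For $n=2$ the spaces (4.1) vanish for every Dynkin diagram. This agrees with the observation of [9] that all three diagrams give the same pp-wave, and it extends that observation to all orders in fermions.

In Appendix C we show that the light-cone equations of (4.2) imply the flatness of the Lax connection of the undeformed superstring. Every solution of this limit therefore determines, locally, a solution of the complexified $AdS_5\times S^5$ string equations and Virasoro constraints.

## 5 Concluding remarks

We have shown that the $\varkappa=i$ limit of the deformed supercoset of [1,2] is the PR model gauged by $H^*$. This is a non-abelian version of the axial gauging familiar from the complex sine-Gordon model. It gives the Lagrangian relation for $AdS_5\times S^5$ that was missing in [3], and it accounts for the imaginary $B$-field.

Our statements are classical and local. We dropped total derivatives, and on a cylinder the Wilson lines in (3.4) acquire monodromies that twist the boundary conditions. We have not treated the remaining 32 orderings, and we have not constructed an inverse to the map of Appendix C.

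The main open problem is the quantum version of (3.5). One would like to derive the unitary IRF S-matrix of [6] from (2.17), using the regular vacuum of the $H^*$ gauging as the starting point for perturbation theory.

## Appendix A. The pp-wave background from the $G/H^*$ model

For $S^n$ take $\mathfrak f=\mathfrak{so}(n+1)$ and $\langle x,y\rangle=-\frac12{\rm tr}\,xy$. Put $T(x,y)=xy^T-yx^T$ and $\Lambda_S=T(e_0,e_1)$. Then $\mathfrak h=\mathfrak{so}(n-1)$ acts on the span of $e_2,\dots,e_n$. With $u$ a unit vector in this span, fix the gauge

$$
\gamma=\exp\big(2i\beta\,T(e_1,u)\big).
$$

Let $\Omega=T(du,u)$ and $s=\sinh\beta$. Let $\Pi$ be the orthogonal projector of $\mathfrak h$ onto the generators $T(y,u)$.

The WZ term vanishes in this gauge, because conjugation by the reflection of $e_1$ inverts $\gamma$. From $j=2i\,d\beta\,T(e_1,u)+\gamma^{-1}\Omega\gamma-\Omega$ we find

$$
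\langle j,j\rangle=-4d\beta^2-4s^2du^2,\qquad j_{\mathfrak h}=-(d\gamma\gamma^{-1})_{\mathfrak h}=2s^2\Omega .
$$

The $\mathfrak h$-$\mathfrak h$ block of ${\rm Ad}_\gamma$ is $1+2s^2\Pi$.

Write $A=(\mathcal R+1)v$ and $\tilde A=(\mathcal R-1)v$. The constraint $c_-=0$ reads $v_-=s^2(\Omega_-+\Pi\tilde A_-)$, with solution

$$
v_-=\tanh^2\!\beta\,\big(1-\tanh^2\!\beta\;\Pi\mathcal R\Pi\big)^{-1}\Omega_- .
$$

On this solution the gauge field terms of (2.17) equal $-2\langle\Omega_+,v_--s^2\Omega_-\rangle$. Hence, for every $n$,

$$
-\tfrac12\mathcal L_{\mathfrak h^*}=\partial_+\beta\,\partial_-\beta+\tanh^2\!\beta\,\Big\langle\Omega_+,\frac1{1-\tanh^2\!\beta\;\Pi\mathcal R\Pi}\,\Omega_-\Big\rangle-\tfrac12m_+m_-\cosh2\beta . \tag{A.1}
$$

For $n=5$ set $u=(\cos\theta\,e^{i\phi_1},\sin\theta\,e^{i\phi_2})\in\mathbb R^4$. On $\mathfrak{so}(4)$ one has $R=\pm{\rm ad}_{T(e_2,e_3)}$. In the frame $(d\theta,\cos\theta\,d\phi_1,\sin\theta\,d\phi_2)$, the only non-zero entries of the skew matrix $\Pi\mathcal R\Pi$ are $\pm i\sin\theta$, between the first two directions. With a suitable orientation of $\phi_1$, (A.1) gives

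$$
ds^2=d\beta^2+\tanh^2\!\beta\Big[\frac{d\theta^2+\cos^2\!\theta\,d\phi_1^2}{1-\tanh^4\!\beta\sin^2\!\theta}+\sin^2\!\theta\,d\phi_2^2\Big],\qquad
B_{\phi_1\theta}=-\frac{i\tanh^4\!\beta\,\sin\theta\cos\theta}{1-\tanh^4\!\beta\sin^2\!\theta}. \tag{A.2}
$$

The $AdS_5$ part follows from $\beta\to i\alpha$ and an overall change of sign. The two potential terms add up to $-m_+m_-(\sin^2\alpha+\sinh^2\beta)$. This is the full pp-wave background of [3], including its $B$-field.

## Appendix B. The $\varkappa=i$ action for the R-matrices of section 4

The identities (2.9) and (2.14) remain valid. However, $1-D\mathcal R_g$ now degenerates at $\lambda=0$, so we need a more accurate trial connection.

The decomposition into planes gives $\mathfrak f_3=P_3\mathfrak n_+\oplus\tilde{\mathfrak s}$, where $P_3\mathfrak n_+$ is the annihilator of $\mathfrak s$ in $\mathfrak f_3$. Likewise $\mathfrak f_1=P_1\mathfrak n_-\oplus\mathfrak s$. We modify (2.13) by

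$$
U\to U+\varepsilon^{-1}\zeta+\varepsilon\rho,\qquad \tilde U\to\tilde U+\varepsilon^{-1}\tilde\zeta+\varepsilon\tilde\rho . \tag{B.1}
$$

Here $\rho\in\mathfrak n_+$ and $\tilde\rho\in\mathfrak n_-$ are fermionic, and are fixed linear lifts of the one-forms $r=P_3\rho$ and $\tilde r=P_1\tilde\rho$.

Up to relative corrections of order $\lambda$, we now have $P_0M=\mathcal A$, $P_1M=\varepsilon^{-1}p$ and $P_3M=\varepsilon q$, where

$$
\begin{aligned}
&p_+=\zeta_+,\qquad p_-=m_-\psi+\zeta_-,\\
&\mathcal A_+=A_++[\zeta_+,\chi],\qquad \mathcal A_-=A_-+n+\tfrac12m_-[\psi,\chi]+[\zeta_-,\chi],\\
&q_+=\nabla_+\chi+\tfrac12[[\zeta_+,\chi],\chi]+r_+,\\
&q_-=\nabla_-\chi+[n,\chi]+\tfrac12[[\zeta_-,\chi],\chi]+\tfrac16m_-[[\psi,\chi],\chi]+r_- .
\end{aligned} \tag{B.2}
$$

To the same accuracy,

$$
P_2M_-=\lambda^{-1}m_-\Lambda,\qquad P_2M_+=\lambda\big[\tfrac12\nabla_+\chi+\tfrac16[[\zeta_+,\chi],\chi]+r_+,\ \chi\big].
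$$

The corresponding components $\tilde{\mathcal A},\tilde p,\tilde q$ of $\tilde K$ follow by the same exchange as before.

The operator $e^{\pi\,{\rm ad}_\Lambda}$ is an isometric automorphism, equal to $-1$ on $\mathfrak f^\parallel$ and to $1$ on $\mathfrak f^\perp$. Invariants with an odd number of factors $\chi,\psi,n$ therefore vanish. The limit of $\ell$ is

$$
\langle P_2M_+,P_2M_-\rangle+\langle q_+,p_-\rangle-\langle p_+,q_-\rangle-\langle\mathcal A_+,\mathcal A_-\rangle+\tfrac12m_-\langle\psi,\partial_+\chi\rangle .
$$

In this expression $r_+$ cancels between the first two terms, and $n$ cancels between the third and fourth. The field $r_-$ drops out because it annihilates $\mathfrak s$. The $\zeta_+\zeta_-$ parts of the second and third terms also cancel. The only change to (2.16) is thus

$$
\ell\to\ell-\langle[\zeta_+,\chi],[\zeta_-,\chi]\rangle,
$$

and similarly for $\tilde\ell$. The second line of (2.14) tends to

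$$
2\langle j_++\gamma^{-1}\mathcal A_+\gamma,\tilde{\mathcal A}_-\rangle+2\,\gamma^{-1}p\gamma\wedge\tilde p-2m_+m_-\langle\gamma^{-1}\Lambda\gamma,\Lambda\rangle .
$$

Collecting terms gives $I\simeq4\langle\partial_+a,\partial_-a\rangle-2\mathcal L'+O(\lambda)$.

By (2.8), all components of $E_\pm$ are $O(\lambda)$ provided that

$$
\mathcal A^\gamma=\tilde{\mathcal A},\qquad q=\gamma\tilde p\gamma^{-1},\qquad \tilde q=\gamma^{-1}p\gamma . \tag{B.3}
$$

This is a square linear system for the trial fields. At $\gamma=1$ and $\chi=\tilde\chi=0$, its homogeneous part consists of that of (2.18) together with $r-\tilde\zeta$ and $\tilde r-\zeta$. It is therefore uniquely solvable near $\gamma=1$.

The solution is a stationary point of $\mathcal L'$. Indeed, the first equation in (B.3) makes the variation with respect to $A,\tilde A$ vanish. It also turns the variation with respect to $\zeta$ into $\delta\zeta\wedge(q-\gamma\tilde p\gamma^{-1})$, and similarly for $\tilde\zeta$.

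It remains to show that $(1-D\mathcal R_g)^{-1}=O(\lambda^{-1})$. Up to a bounded change of variables with bounded inverse, $2(1-D\mathcal R_g)$ is the response of $E_-$ to a shift $(u,\tilde u)\in\mathfrak f^*$ of $(U_-,\tilde U_-)$:

$$
\mathcal T(u,\tilde u)=(1-D){\rm Ad}_{Y\gamma}^{-1}u-(1+D){\rm Ad}_{\tilde Y}^{-1}\tilde u .
$$

At $\chi=\tilde\chi=0$ this operator is block diagonal, and its bosonic block has a bounded inverse as in section 2.3. In the fermionic block put $u=\rho+\zeta/\lambda$ and $\tilde u=\tilde\rho+\tilde\zeta/\lambda$. The result tends to

$$
2\gamma^{-1}(r+\zeta)\gamma-2(\tilde r+\tilde\zeta),
$$

which is an invertible function of $(r,\zeta,\tilde r,\tilde\zeta)$ near $\gamma=1$. The inverse of this block is therefore $O(\lambda^{-1})$.

Non-zero fermions add nilpotent terms, of order $\varepsilon$ in the off-diagonal blocks and of order $\lambda$ in the diagonal ones. Let $S$ equal $1$ on bosonic and $\varepsilon^{-1}$ on fermionic components. Then $S\mathcal TS$ is an operator with bounded inverse, plus a bounded term with nilpotent entries. Its Neumann series terminates, so its inverse is bounded, and $\mathcal T^{-1}=O(\lambda^{-1})$.

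The last term of (2.9) is consequently $O(\lambda)\,O(\lambda^{-1})\,O(\lambda)=O(\lambda)$. This proves (4.2).

## Appendix C. Lax connection

Set $m_\pm=\mu$ and determine the auxiliary fields from (B.3). With $d\sigma^\pm$ dual to $\partial_\pm$, consider

$$
\mathbb L(z)=z^2\mu\Lambda\,d\sigma^-+z\,p+\mathcal A+z^{-1}\gamma\tilde p\gamma^{-1}+z^{-2}\mu\,\gamma\Lambda\gamma^{-1}d\sigma^+ . \tag{C.1}
$$

This has the form of the undeformed superstring Lax connection [22], whose flatness is equivalent to the Maurer-Cartan and string equations. The Virasoro constraints hold because $\langle\Lambda,\Lambda\rangle=0$. We write its curvature as $\sum_kz^kF_k$ and show that it vanishes on shell.

By (B.2) and (B.3), $\mathbb L=u^{y}$, where $y=e^{\chi/z}$ and

$$
u=z^2\mu\Lambda\,d\sigma^-+z\zeta+A+n\,d\sigma^-+z^{-1}r+O(z^{-2}). \tag{C.2}
$$

Since $\mathfrak s$ is abelian and commutes with $\Lambda$, this gives $F_3=F_2=0$ and

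$$
F_1=\Phi+[\zeta_+,n]-\mu[\Lambda,r_+],\qquad \Phi=\nabla_+\zeta_--\nabla_-\zeta_+\in\mathfrak s .
$$

Varying $\chi$ in (4.2) and using (B.3) gives the equation

$$
[\zeta_+,n]=\mu[\Lambda,r_+], \tag{C.3}
$$

so $F_1=\Phi$. In the same way $F_{-3}=F_{-2}=0$ and $F_{-1}=\gamma\tilde\Phi\gamma^{-1}$ with $\tilde\Phi\in\tilde{\mathfrak s}$. Varying $\gamma$ gives $F_0=0$, exactly as in (3.2).

Now pair the $z^{-1}$ coefficient of the curvature of (C.2) with an element $\sigma\in\mathfrak s$. The terms $\nabla r$ drop out, because $A$ preserves $\mathfrak s$ and $r$ annihilates it. Commutators with $\zeta$ or $\Lambda$ drop out as well. By (C.3), what remains is

$$
\langle\sigma,[r_+,n]\rangle=-\mu^{-1}\langle{\rm ad}_\sigma\,{\rm ad}_\Lambda\,{\rm ad}_{\zeta_+}n,\ n\rangle=0,
$$

since a product of three commuting skew operators is skew.

The same coefficient equals $F_{-1}+\frac12[\chi,[\chi,F_1]]$. Together with the tilded counterpart of this argument, we obtain

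$$
\big\langle\mathfrak s,\ \gamma\tilde\Phi\gamma^{-1}+\tfrac12[\chi,[\chi,\Phi]]\big\rangle=0,\qquad
\big\langle\tilde{\mathfrak s},\ \gamma^{-1}\Phi\gamma+\tfrac12[\tilde\chi,[\tilde\chi,\tilde\Phi]]\big\rangle=0 .
$$

The pairing of $\mathfrak s$ with $\gamma\tilde{\mathfrak s}\gamma^{-1}$ is non-degenerate near $\gamma=1$, and the other terms are nilpotent. Hence $\Phi=\tilde\Phi=0$, and (C.1) is flat.
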